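\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\qn}{\mathfrak{q}(n)}
\newcommand{\ev}[1]{{#1}_{\bar{0}}}
\newcommand{\od}[1]{{#1}_{\bar{1}}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

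\begin{document}
\title[Short proofs for modular representations of $\qn$]
{Queer Lie superalgebras in prime characteristic: short proofs of
irreducibility and divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of the main theorems of Wang and Zhao on the
queer Lie superalgebra $\qn$ in characteristic $p>2$. The
irreducibility criterion for baby Verma modules with semisimple
$p$-characters is read off from one telescoping product. The
$(2p)$-power divisibility of dimensions for nilpotent $p$-characters
is obtained by taking joint eigenspaces, one matrix column at a time.
Both proofs need only the PBW theorem and linear algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $K$ be an algebraically closed field of characteristic $p>2$. In
\cite{WZ1, WZ2}, Wang and Zhao carried over to Lie superalgebras
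several basic results on modular Lie algebras, among them Rudakov's
irreducibility criterion \cite{Rud} and the Kac--Weisfeiler (KW)
conjecture \cite{WK}, proved by Premet \cite{Pr}. The paper \cite{WZ2}
deals with the queer Lie superalgebra $\g=\qn$. Its main results for
general $n$ are Theorems A, B and C below.

This note gives simpler proofs of Theorems A and C, for all $n$ and all
$p>2$, and recovers Theorem B as a consequence. No result of
\cite{WZ1, WZ2} is assumed beyond the basic definitions and the PBW
theorem. The case study of $\mathfrak q(2)$ in \cite{WZ2} is not
revisited.

\subsection{}
Write $\g=\n^-\oplus\h\oplus\n^+$, and let $Z_\chi(\la)$ be the baby
Verma module with $p$-character $\chi$ and highest weight
$\la\in\La_\chi$ (see Section~\ref{sec:prelim}). Put
\[
\phi(x,y)=(x+y)\prod_{k=1}^{p-1}(x-y-k),\qquad
\Phi(\la)=\prod_{1\le i<j\le n}\phi(\la_i,\la_j).
\]

\begin{thma}[Theorem~\ref{th:A}]
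Suppose that $\chi$ vanishes on $\ev\n^+$ and $\ev\n^-$, and let
$\la\in\La_\chi$. Then $Z_\chi(\la)$ is simple if and only if
$\Phi(\la)\ne0$.
\end{thma}

The proof in \cite{WZ2} follows Rudakov. It applies the top monomials
of $U_0(\n^-)$ and $U_0(\n^+)$ to a highest weight vector, and obtains
an unknown polynomial in $\la$ together with a remainder term. Zeros of
this polynomial are found using minimal parabolic subalgebras and
homomorphisms between baby Verma modules, and the polynomial is then
identified by comparing degrees.

Here the factors of the two monomials are ordered so that their product
telescopes. It acts on the whole highest weight space as the scalar
$\pm\Phi(\la)$, and both implications follow at once. There is no
remainder term, no second module and no degree comparison, and the
Clifford module structure of the highest weight space is never examined.

\begin{thmb}[Theorem~\ref{th:B}]
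For $\chi$ as in Theorem A, the algebra $U_\chi(\g)$ is semisimple if
and only if $\chi(h_i)\neq0$ for all $i$ and
$\chi(h_i)\ne\pm\chi(h_j)$ for all $i\ne j$.
\end{thmb}

\subsection{}
The other main result is the super KW property. Let $\g_\chi$ be the
centralizer of $\chi$ in $\g$.

\begin{thmc}[Theorem~\ref{th:C}]
Let $\chi$ be nilpotent. Then $\g_{\chi,\bar0}$ in $\ev\g$ and
$\g_{\chi,\bar1}$ in $\od\g$ have the same even codimension $2d$, and
$p^d2^d$ divides the dimension of every finite-dimensional
$U_\chi(\g)$-module.
\end{thmc}

We know of two earlier proofs. The one in \cite{WZ2} constructs a
$\Z$-grading of $\g$ adapted to $\chi$ and a $p$-nilpotent subalgebra,
and then invokes the super version \cite{WZ1} of a freeness theorem of
Skryabin \cite{Skr}. The one by Zhao \cite{Z} extends the method of
Premet and Skryabin \cite{PS}. It degenerates $U_\chi(\g)$ to a reduced
symmetric superalgebra, and uses an imprimitivity theorem and associated
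cones.

The proof below replaces all of this by a lemma on the Jordan blocks of
a single operator. With $\chi$ in Jordan form, a Jordan $1$ in column
$k$ contributes a factor $(2p)^{k-1}$ to the dimension. The exponents
add up to $d$ when the blocks are listed in increasing size.

\subsection{}
Several ingredients have earlier sources. The rank one identity in
Lemma~\ref{lem:rank1} is that of \cite[Lemma~3.2]{WZ2}, reproved here by
a two-term recursion. Lemma~\ref{lem:socle} is a standard fact, which
takes the place of \cite[Proposition~4]{Rud} and \cite[Lemma~3.5]{WZ2}.
Moving a highest weight vector to an adjacent Borel subalgebra is used
in \cite[Lemma~3.8]{WZ2} to propagate reducibility. Composing such moves
along a reduced word is a familiar device in other settings; see
Andersen--Jantzen--Soergel \cite{AJS}, and especially the irreducibility
criterion of Heckenberger--Yamane \cite{HY} for Drinfel'd doubles. For
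Kac modules of $\mathfrak{gl}(m|n)$, a product of top monomials was
evaluated directly by Zhang \cite{Zh}. The deduction of Theorem B is the
dimension count of \cite{WZ2}.

The chain of subalgebras in Section~\ref{sec:nilp} is modelled on the
mirabolic subgroups in the theory of derivatives of
Bernstein--Zelevinsky \cite{BZ}. Reduction along an abelian ideal goes
back to \cite{WK}; see \cite{Shi} for a recent systematic use. The Lie
algebra $\mathfrak{sl}(n)$ was studied before Premet's theorem in
\cite{Pan, FP}, and no priority is claimed for the non-super form of the
column argument.

\subsection{}
Section~\ref{sec:prelim} fixes the notation. Theorems A and B are proved
in Section~\ref{sec:ss}, and Theorem C in Section~\ref{sec:nilp}. These
two sections are independent of each other.

{\em Convention}: Modules are finite-dimensional and $\Z_2$-graded,
submodules are graded, and $[\,,]$ is the supercommutator. The symbol
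$\dim$ denotes total dimension.

\section{The preliminaries}\label{sec:prelim}

\subsection{The superalgebra and its reduced enveloping algebras}
The Lie superalgebra $\g=\qn$ is formed by the matrices
$\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$ with $A,B$
of size $n\times n$, where $A$ is the even and $B$ the odd component.
Let $e_{ij}$ and $E_{ij}$ be the matrix units of $A$ and of $B$. Then
\begin{equation}\label{eq:br}
\begin{aligned}
{}[e_{ab},e_{cd}]&=\delta_{bc}e_{ad}-\delta_{ad}e_{cb},\\
[e_{ab},E_{cd}]&=\delta_{bc}E_{ad}-\delta_{ad}E_{cb},\\
[E_{ab},E_{cd}]&=\delta_{bc}e_{ad}+\delta_{ad}e_{cb}.
\end{aligned}
\end{equation}
Put $h_i=e_{ii}$. The subalgebras $\n^+$, $\h$, $\n^-$ are spanned by
the $e_{ij},E_{ij}$ with $i<j$, $i=j$, $i>j$ respectively.

Let $\chi\in\ev\g^*$, extended by zero on $\od\g$. The algebra
$U_\chi(\g)$ is the quotient of $U(\g)$ by the relations
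\begin{equation}\label{eq:p}
h_i^p-h_i=\chi(h_i)^p,\qquad e_{ij}^p=\chi(e_{ij})^p\quad(i\ne j).
\end{equation}
By \eqref{eq:br} we also have $E_{ij}^2=0$ and $[e_{ij},E_{ij}]=0$ for
$i\ne j$. The PBW theorem says that, for any ordering of the $e_{ij}$
and $E_{ij}$, the ordered monomials with exponents less than $p$ on the
$e_{ij}$ and less than $2$ on the $E_{ij}$ form a basis of $U_\chi(\g)$.
The same holds for the subalgebras used below.

Write $\chi(A)=\tr(XA)$ for an $n\times n$ matrix $X$, so that
$\chi(e_{ij})=X_{ji}$. One calls $\chi$ semisimple or nilpotent when $X$
is so. Conjugating $X$ by $GL(n)$ changes neither the isomorphism class
of $U_\chi(\g)$ nor that of
$\g_\chi=\{x\in\g\mid\chi([x,\g])=0\}$.

\subsection{The baby Verma modules}
Assume $\chi(\ev\n^+)=0$, and set
\[
\La_\chi=\{\la\in K^n\mid \la_i^p-\la_i=\chi(h_i)^p\text{ for all }i\}.
\]
A vector $v$ has {\em weight} $\la$ if $h_iv=\la_iv$ for all $i$. The
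algebra $U_\chi(\h)$ is the product, over $\la\in\La_\chi$, of the
Clifford superalgebras with anticommuting generators $E_{ii}$ and
relations $E_{ii}^2=\la_i$. So it has one simple module $V_\chi(\la)$ of
each weight $\la\in\La_\chi$, up to parity change. Letting $\n^+$ act on
it by zero, one defines
\[
Z_\chi(\la)=U_\chi(\g)\otimes_{U_\chi(\h\oplus\n^+)}V_\chi(\la).
\]
As an $\n^-$-module this is $U_\chi(\n^-)\otimes V_\chi(\la)$.

The other triangular decompositions with middle term $\h$ arise by
permuting the indices. Since $\phi(x,y)=(x+y)((x-y)^{p-1}-1)$, the
polynomial $\Phi$ is symmetric, so it is enough to treat the standard one.

\section{Semisimple $p$-characters}\label{sec:ss}

In this section $\chi(\ev\n^+)=\chi(\ev\n^-)=0$. For $i\ne j$ put
$\om_{ij}=e_{ij}^{p-1}E_{ij}$. This element commutes with every $h_k$,
because its weight is $p$ times a root. Since $e_{ij}^p=E_{ij}^2=0$, we
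have
\begin{equation}\label{eq:kill}
e_{ij}\om_{ij}=E_{ij}\om_{ij}=0.
\end{equation}

\subsection{A rank one calculation}

\begin{lemma}\label{lem:rank1}
Let $i\neq j$, and let $v$ be a vector of weight $\la$ in a
$U_\chi(\g)$-module, with $e_{ij}v=E_{ij}v=0$. Then
$\om_{ij}\om_{ji}v=-\phi(\la_i,\la_j)v$.
\end{lemma}

\begin{proof}
Write $e,E,f,F$ for $e_{ij},E_{ij},e_{ji},E_{ji}$, and put
$H=E_{ii}-E_{jj}$ and $t=\la_i-\la_j$. By \eqref{eq:br},
\[
[e,F]=[E,f]=H,\quad [E,F]=H^2=h_i+h_j,\quad [e,H]=-2E,\quad [E,H]=0.
\]
In particular $e$ and $E$ kill $Hv$. The $\mathfrak{sl}(2)$ identity
$[e,f^k]=kf^{k-1}(h_i-h_j-k+1)$ now gives, for $k\ge1$,
\begin{align*}
e\,f^kFv&=k(t-k-1)\,f^{k-1}Fv+f^kHv,\\
e\,f^{k+1}Hv&=(k+1)(t-k)\,f^kHv.
\end{align*}
Set $c_0=\la_i+\la_j$ and $c_k=k(t-k)c_{k-1}$. We claim that
\[
Ee^kf^kFv=c_kv,\qquad Ee^kf^{k+1}Hv=(k+1)c_kv.
\]
For $k=0$ both left sides equal $(h_i+h_j)v$. For $k\ge1$, apply
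$Ee^{k-1}$ to the two formulas above. By induction, the resulting
coefficients of $v$ are $k(t-k-1)c_{k-1}+kc_{k-1}=c_k$ and
$(k+1)(t-k)kc_{k-1}=(k+1)c_k$. This proves the claim. Finally,
$c_{p-1}=(p-1)!\,\phi(\la_i,\la_j)=-\phi(\la_i,\la_j)$.
\end{proof}

\subsection{The irreducibility criterion}

\begin{theorem}\label{th:A}
For $\la\in\La_\chi$, the module $Z_\chi(\la)$ is simple if and only if
$\Phi(\la)\ne0$.
\end{theorem}

Let $N=n(n-1)/2$, and list the pairs $i<j$ lexicographically as
$(i_1,j_1),\dots,(i_N,j_N)$. Define
\[
\om^+=\om_{i_1j_1}\cdots\om_{i_Nj_N},\qquad
\om^-=\om_{j_Ni_N}\cdots\om_{j_1i_1}.
\]

\begin{proposition}\label{prop:product}
In $Z_\chi(\la)$ we have $\om^+\om^-v=(-1)^N\Phi(\la)\,v$ for every
$v\in V_\chi(\la)$.
\end{proposition}

\begin{proof}
Given a total order $\prec$ on $\{1,\dots,n\}$, call a vector
{\em $\prec$-primitive} if it has weight $\la$ and is killed by $e_{ab}$
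and $E_{ab}$ whenever $a\prec b$.

Suppose that $j$ immediately follows $i$ in $\prec$, and let $\prec'$ be
the order with $i$ and $j$ interchanged. If $u$ is $\prec$-primitive,
then $\om_{ji}u$ is $\prec'$-primitive. Indeed, let $\fr$ be the span of
the $e_{ab},E_{ab}$ with $a\prec b$ and $(a,b)\ne(i,j)$. As $i$ and $j$
are adjacent, \eqref{eq:br} shows that $e_{ji}$ and $E_{ji}$ normalize
$\fr$. Hence $\fr$ kills $\om_{ji}u$. So do $e_{ji}$ and $E_{ji}$, by
\eqref{eq:kill}, and the weight is still $\la$.

Now reverse the usual order by adjacent interchanges: move $1$ past
$2,\dots,n$, then move $2$ past $3,\dots,n$, and so on. The $s$th step
interchanges $i_s$ and $j_s$. Put $v_0=v$ and
$v_s=\om_{j_si_s}v_{s-1}$. Then $v_s$ is primitive for the order reached
after $s$ steps, so Lemma~\ref{lem:rank1} applies to $v_{s-1}$ and gives
\[
\om_{i_sj_s}v_s=-\phi(\la_{i_s},\la_{j_s})\,v_{s-1}.
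\]
Since $\om^-v=v_N$, the result follows on using this for
$s=N,\dots,1$.
\end{proof}

Give $e_{ij}$ and $E_{ij}$ the degree $j-i$. The relations \eqref{eq:br}
and \eqref{eq:p} are homogeneous, so $U_\chi(\g)$ is $\Z$-graded, and so
is $Z_\chi(\la)$, with $V_\chi(\la)$ in degree $0$. In particular
$\n^\pm$ act nilpotently on every module. By the PBW theorem, $\om^\pm$
spans the component of $U_0(\n^\pm)$ of extreme degree $\pm D$, where
$D=p\sum_{i<j}(j-i)$. Thus $\n^-\om^-=0$.

\begin{lemma}\label{lem:socle}
If $u\in U_0(\n^-)$ and $\n^-u=0$, then $u\in K\om^-$.
\end{lemma}

\begin{proof}
The graded algebra associated with the PBW filtration of $U_0(\n^-)$ is
$\bigotimes_{i>j}K[e_{ij}]/(e_{ij}^p)\otimes\bigwedge(E_{ij}\mid i>j)$.
In it, an element killed by all the generators is a multiple of the top
monomial, which is the symbol of $\om^-$. So if $u\ne0$, then for some
$c\in K$ the element $u-c\om^-$ has smaller filtration degree than
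$\om^-$. It is still killed by $\n^-$, so by the same observation it is
zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Write $Z=Z_\chi(\la)$ and $V=V_\chi(\la)$.

Let $\Phi(\la)\ne0$. A nonzero submodule $M$ of $Z=U_0(\n^-)\otimes V$
contains a nonzero vector killed by $\n^-$. By Lemma~\ref{lem:socle}
this vector is $\om^-v$ with $0\ne v\in V$, and
Proposition~\ref{prop:product} gives $v\in M$. As $V$ is a simple
$\h$-module generating $Z$, we get $M=Z$.

Let $\Phi(\la)=0$. The nonzero space $\om^-V$ is the component of $Z$ of
lowest degree $-D$, so it is stable under $\h\oplus\n^-$. The submodule
it generates is therefore $U_0(\n^+)\om^-V$. The degree $0$ component of
this submodule is $\om^+\om^-V$, which vanishes by
Proposition~\ref{prop:product}. So the submodule is proper.
\end{proof}

\subsection{The semisimplicity criterion}

\begin{theorem}\label{th:B}
The algebra $U_\chi(\g)$ is semisimple if and only if $\chi(h_i)\ne0$
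for all $i$ and $\chi(h_i)\ne\pm\chi(h_j)$ for all $i\ne j$.
\end{theorem}

\begin{proof}
We have $Z_\chi(\la)/\n^-Z_\chi(\la)\cong V_\chi(\la)$, and $\n^-$ acts
nilpotently. Hence every proper submodule lies in $\n^-Z_\chi(\la)$, and
there is a unique simple quotient $L(\la)$, with
$L(\la)/\n^-L(\la)\cong V_\chi(\la)$. Every simple module has nonzero
$\n^+$-invariants, so the $L(\la)$ list the simple modules without
repetition, up to parity change. Induction and passage to
$\n^-$-coinvariants identify $\End_\g L(\la)$ with
$\End_\h V_\chi(\la)$, odd maps included. Call their dimension $m_\la$.

Wedderburn's theorem for superalgebras now gives
\begin{align*}
\dim\bigl(U_\chi(\g)/\rad\bigr)
&=\sum_\la\frac{(\dim L(\la))^2}{m_\la}
\le(2p)^{2N}\sum_\la\frac{(\dim V_\chi(\la))^2}{m_\la}\\
&\le(2p)^{2N}\dim U_\chi(\h)=\dim U_\chi(\g).
\end{align*}
The first inequality is an equality exactly when all $Z_\chi(\la)$ are
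simple, and the second exactly when $U_\chi(\h)$ is semisimple. By
Theorem~\ref{th:A} and the Clifford description of $U_\chi(\h)$, both
hold if and only if $\la_1\cdots\la_n\Phi(\la)\ne0$ for all
$\la\in\La_\chi$.

The set $\La_\chi$ is a coset of $\F_p^n$. For $i\ne j$, it therefore
contains a point with $\la_i=0$, with $\la_i+\la_j=0$, or with
$\la_i-\la_j\in\F_p^*$, exactly when $\chi(h_i)=0$,
$\chi(h_i)=-\chi(h_j)$, or $\chi(h_i)=\chi(h_j)$, respectively. The
theorem follows.
\end{proof}

\section{Nilpotent $p$-characters}\label{sec:nilp}

\subsection{A lemma on Jordan blocks}

\begin{lemma}\label{lem:jordan}
Let $x,y,z$ be operators on a finite-dimensional $K$-vector space $M$,
with $z$ invertible and $yz=zy$. Suppose that $y^m=0$, where either
$m=p$ and $xy-yx=z$, or $m=2$ and $xy+yx=z$. Then
$\dim M=m\dim\ker y$.
\end{lemma}

\begin{proof}
For $0<j<m$ we have $xy^j\mp y^jx=j\,y^{j-1}z$, and $j\ne0$ in $K$. If
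$u=y^{j-1}w$ lies in $\ker y$, apply this identity to $z^{-1}w$ to get
$ju=\mp y^jxz^{-1}w$. Thus $\ker y\cap\im y^{j-1}\subseteq\im y^j$. By
induction $\ker y\subseteq\im y^{m-1}$, so every Jordan block of $y$ has
size $m$.
\end{proof}

\subsection{Removing one column}
For $1\le k\le n$, define restricted subalgebras
\[
\p_k=\langle e_{ab},E_{ab}\mid a<k,\ b\le k\rangle,\qquad
\fa_k=\langle e_{ik},E_{ik}\mid i<k\rangle,
\]
where the brackets denote linear span. Then
$0=\p_1\subset\dots\subset\p_n\subset\g$, and $\fa_k$ is an abelian
ideal of $\p_k$.

\begin{proposition}\label{prop:column}
Let $k\ge2$, and suppose that $\chi(e_{ik})=\delta_{i,k-1}$ for all
$i<k$. For a $U_\chi(\p_k)$-module $M$, the space
\[
M'=\{v\in M\mid yv=\chi(y)v\text{ for all }y\in\fa_k\}
\]
is a $\p_{k-1}$-submodule, and $\dim M=(2p)^{k-1}\dim M'$.
\end{proposition}

\begin{proof}
By \eqref{eq:br}, $[\p_{k-1},\fa_k]$ lies in the span of the
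$e_{ak},E_{ak}$ with $a<k-1$. These act by zero on $M'$, so $\p_{k-1}$
preserves $M'$. (Signs cause no trouble here or below, because $\chi$
vanishes on odd elements.)

Put $z=e_{k-1,k}\in\fa_k$. It is invertible on $M$, since $z^p=1$ by
\eqref{eq:p}. Form a list of pairs $(x_s,y_s)$, $1\le s\le2(k-1)$, by
writing down
\[
(E_{k-1,i},\,E_{ik}),\quad(e_{k-1,i},\,e_{ik})
\qquad\text{for }i=k-1,\,k-2,\,\dots,\,1
\]
in this order. The $x_s$ lie in $\p_k$, the $y_s$ form a basis of
$\fa_k$, and $y_1=E_{k-1,k}$. From \eqref{eq:br},
\begin{equation}\label{eq:tri}
[x_s,y_s]=z,\qquad [x_s,y_r]\in Ky_1\quad(r<s).
\end{equation}
Indeed, the only nonzero brackets with $r<s$ are
$[e_{k-1,i},E_{ik}]=y_1$.

Let $M_s=\{v\in M\mid y_rv=\chi(y_r)v\text{ for all }r\le s\}$, so that
$M_0=M$ and $M_{2(k-1)}=M'$. The space $M_{s-1}$ is stable under the
abelian algebra $\fa_k$. It is also stable under $x_s$, by
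\eqref{eq:tri}, because $y_1$ kills it when $s>1$. Apply
Lemma~\ref{lem:jordan} to the operators $x_s$, $y_s-\chi(y_s)$ and $z$
on $M_{s-1}$. The middle one has square zero if $y_s$ is odd, and $p$th
power zero if $y_s$ is even. Hence $\dim M_{s-1}$ is $2\dim M_s$ in the
first case and $p\dim M_s$ in the second. Each case occurs $k-1$ times.
\end{proof}

\subsection{The super KW property}

\begin{theorem}\label{th:C}
Let $\chi$ be nilpotent. Then
\[
\dim\ev\g-\dim\g_{\chi,\bar0}=\dim\od\g-\dim\g_{\chi,\bar1}=2d
\]
for an integer $d$, and $p^d2^d$ divides the dimension of every
$U_\chi(\g)$-module.
\end{theorem}

\begin{proof}
Conjugate $X$ into lower triangular Jordan form, with blocks of sizes
$n_1\le\dots\le n_r$ in this order. Let $S$ be the set of
$k\in\{1,\dots,n\}$ that are not the first index of a block. Since
$\chi(e_{ik})=X_{ki}$, every $k\in S$ satisfies the hypothesis of
Proposition~\ref{prop:column}.

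Restrict a given module $M$ to $\p_n$. For $k=n,n-1,\dots,2$, pass from
a $\p_k$-module to a $\p_{k-1}$-module, using
Proposition~\ref{prop:column} if $k\in S$ and plain restriction
otherwise. This shows that $(2p)^d$ divides $\dim M$, where
\[
d=\sum_{k\in S}(k-1)=\binom n2-\sum_{t=1}^r(n_1+\dots+n_{t-1})
=\binom n2-\sum_{s<t}n_s .
\]

It remains to compute the centralizer. By \eqref{eq:br} and the
nondegeneracy of the trace form, $\g_{\chi,\bar0}$ consists of the
matrices commuting with $X$, and $\g_{\chi,\bar1}$ of those
anticommuting with $X$. The matrix $\operatorname{diag}(1,-1,1,\dots)$
anticommutes with $X$, so left multiplication by it interchanges these
two spaces. Their common dimension is given by the usual formula for the
commutant of a Jordan matrix:
\[
\sum_{s,t}\min(n_s,n_t)=n+2\sum_{s<t}n_s=n^2-2d.\qedhere
\]
\end{proof}

\begin{remark}
The same argument shows, for an arbitrary $p$-character $\chi$, that
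$(2p)^d$ divides the dimension of every $U_\chi(\g)$-module, where
$2d=\dim\ev\g-\dim\g_{\chi,\bar0}$. To see this, let
$f_1\mid\dots\mid f_r$ be the invariant factors of $X$, of degrees
$n_1\le\dots\le n_r$. If $a_1,a_2,\dots$ are the roots of $f_s$, with
multiplicity, then multiplication by $T$ on $K[T]/(f_s)$ is lower
bidiagonal with subdiagonal entries $1$ in the basis
$1,\ T-a_1,\ (T-a_1)(T-a_2),\dots$. Use these blocks in place of the
Jordan blocks. Proposition~\ref{prop:column} applies as before, and the
commutant has dimension
$\sum_{s,t}\deg\gcd(f_s,f_t)=\sum_{s,t}\min(n_s,n_t)$.

Bounds for general $\chi$ in terms of associated cones are given in
\cite[Section~3]{Z}. When $\chi$ is not nilpotent, the super KW
conjecture of \cite{WZ1} may predict a higher power of $2$ than $2^d$,
and that is not proved here.
\end{remark}

\end{document}
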